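# A Ceiling on Stop-Induced Blind Spots and a Floor on Higgsino–Nucleus Scattering in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top–stop loops can cancel the spin-independent (SI) scattering of Higgsino dark matter, and a recent next-to-leading order (NLO) scan found such blind spots near the top–stop threshold. We solve this problem analytically. A stable neutralino cannot reach the threshold. For the sign of stop mixing used in that scan, and any size of the mixing, we prove two bounds that hold when both stops are heavier than the neutralino and than six top masses. The SI loop amplitude has an explicit ceiling, and it is always accompanied by a larger spin-dependent (SD) amplitude that adds to the tree-level one. For one light stop we give a necessary and sufficient condition for a blind spot and show that it fixes the stop mass uniquely. For a thermal Higgsino, one light stop cannot cancel a leading-order SI cross section above about $1.5\times10^{-47}\,{\rm cm}^2$. At representative blind spots, a tenth or more of the leading-order xenon rate survives.

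---

*Introduction.*—A Higgsino-like neutralino $\chi$ is one of the simplest dark matter (DM) candidates in the Minimal Supersymmetric Standard Model (MSSM). It has the thermal relic abundance at a mass near 1.1 TeV. Its leading-order (LO) couplings to $h$ and $Z$ arise from gaugino mixing, so direct searches push the gaugino masses to several TeV [1]. Loop effects then compete with the tree-level amplitude.

The electroweak (EW) loops are known, and they nearly cancel among themselves in the SI channel [2–4]. Top–stop loops correct the Higgsino masses [5] and couplings. Drees, Nojiri, Roy and Yamada computed the corrected $h$ and $Z$ vertices, and noted for a light Higgsino that the SI cross section can be driven to zero [6]. Renormalized vertices were later studied in both channels [7]. The gluon operator was obtained in Refs. [8,9], and closed forms for a Bino with a light stop appear in Ref. [10]. The usefulness of SD searches at blind spots of a Bino-like neutralino was discussed in Ref. [11].

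Most recently, Bisal *et al.* [12] combined these contributions in a numerical scan. They found regions with $\sigma_{\rm SI}<10^{-14}$ pb and linked them to the quark–squark threshold. A scan does not determine when a zero exists, how large an amplitude can be cancelled, or whether the nuclear recoil rate disappears along with $\sigma_{\rm SI}$.

This letter answers these three questions. The one-loop diagrams are those of Refs. [6,9], and we rederive them in a form that displays their signs. The new results are the inequalities between them and their consequences, stated as (I)–(III) below.

*Effective neutralino–nucleon interactions.*—Let $M$ be the mass of $\chi$. We take real parameters with $M_1,M_2>M\simeq|\mu|$ and $\tan\beta>1$. The heavy Higgs bosons and the other sfermions are decoupled, and the bottom Yukawa coupling is neglected. We work to first order in gaugino mixing and in the loop factors, dropping their products. We use leading order in QCD and zero momentum transfer.

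The interactions $f_N\bar\chi\chi\,\bar NN$ and $a_N\bar\chi\gamma^\mu\gamma_5\chi\,\bar N\gamma_\mu\gamma_5N$ give

$$
\sigma_{\rm SI}=\frac4\pi m_r^2f_N^2,\qquad \sigma^n_{\rm SD}=\frac{12}\pi m_r^2a_n^2, \tag{1}
$$

where $m_r$ is the reduced mass. We express both amplitudes in units of mass:

$$
f_N=\frac{m_Nf}{2v^2m_h^2}\,\Sigma,\qquad a_n=\frac{\delta_n}{8Mv^2}\,\mathcal A . \tag{2}
$$

Here $v=246.2$ GeV, $f=\frac29+\frac79f_T$, and $f_T$ is the light-quark mass fraction of the nucleon. We use $f_T=0.10$. The neutron spin fractions $(\Delta u,\Delta d,\Delta s)=(-0.43,0.84,-0.09)$ give $\delta_n\equiv\Delta d+\Delta s-\Delta u=1.18$.

By the Higgs low-energy theorem [13], $h$ exchange contributes $v\,\partial m_\chi/\partial v$ to $\Sigma$. A coupling $-\frac14D\,\mathcal Z_\mu\bar\chi\gamma^\mu\gamma_5\chi$, with $\mathcal Z=gZ/c_W$, contributes $-2MD$ to $\mathcal A$. At tree level $D=N_{14}^2-N_{13}^2$.

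Eliminating the gauginos gives $m_\chi=|\mu|-\epsilon_S/2$ and $D=-\epsilon_A/2M$, where

$$
\epsilon_S=\epsilon\,(1+{\rm sgn}\mu\,\sin2\beta),\quad \epsilon_A=\epsilon\,|\cos2\beta|,\quad
\epsilon=m_Z^2\Big(\frac{s_W^2}{M_1-M}+\frac{c_W^2}{M_2-M}\Big). \tag{3}
$$

The NLO amplitudes are therefore

$$
\Sigma=-\epsilon_S+\Sigma_{\rm EW}+\Sigma_{\tilde t},\qquad
\mathcal A=\epsilon_A+\mathcal A_{\rm box}+\mathcal A_{\tilde t}. \tag{4}
$$

The EW terms are those of a pure doublet and do not depend on the stops. The term $\Sigma_{\rm EW}$ contains the vertex, twist-2 and two-loop gluon contributions. The pure-doublet bound $\sigma_{\rm SI}\lesssim10^{-48}\,{\rm cm}^2$ [4] corresponds to $|\Sigma_{\rm EW}|\lesssim0.3$ GeV. We keep $\Sigma_{\rm EW}$ as a parameter.

In the SD channel, the EW correction to the $Z$ vertex vanishes. The $W$ and $Z$ boxes give axial quark couplings $d_d=d_s>d_u>0$ (Eq. (16) of Ref. [2]). Since $\Delta d+\Delta s>|\Delta u|$, we have $\mathcal A_{\rm box}>0$.

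For xenon we keep the neutron spin, with $\langle S_n\rangle=0.329$ for ${}^{129}$Xe and $-0.272$ for ${}^{131}$Xe [14]. The total cross section, normalized per nucleon, is

$$
\sigma_{\rm Xe}=\sigma_{\rm SI}+\xi\,\sigma^n_{\rm SD}=\sigma_0\,(\Sigma^2+\omega\mathcal A^2). \tag{5}
$$

The factor $\xi\simeq8.7\times10^{-6}$ is the abundance-weighted average of $4(j+1)\langle S_n\rangle^2/(3jA^2)$, for nuclear spin $j$ and mass number $A$. For $M=1.1$ TeV, $\sigma_0=9.6\times10^{-48}\,{\rm cm^2/GeV^2}$ and $\omega=0.0058$.

*DM–nucleon amplitudes at NLO.*—Write $u=m_t^2$ and $w=m_tX_t$, with $X_t=A_t-\mu\cot\beta$. The stop mass matrix is

$$
\mathcal M^2=\begin{pmatrix}m_Q^2+u+D_L&w\\ w&m_U^2+u+D_R\end{pmatrix}.
$$

The $D$ terms $D_{L,R}$ are proportional to $v^2\cos2\beta$ and are negative. The eigenstates $\tilde t_i=l_i\tilde t_L+r_i\tilde t_R$ have squared masses $b_1\le b_2$. They couple through

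$$
\mathcal L=-\frac{y_t}{\sqrt2}\sum_i\tilde t_i^*\,\bar\chi\,(r_iP_L+l_iP_R)\,t+{\rm h.c.}
$$

Define

$$
K=\frac{3y_t^2}{16\pi^2},\qquad S_i=2l_ir_i,\qquad S\equiv S_1=-S_2=-\frac{2w}{b_2-b_1},
$$

$$
\Delta=(1-x)u+xb-x(1-x)M^2 .
$$

We write $\Delta_i$ for $\Delta$ at $b=b_i$, $\int$ for $\int_0^1dx$, and $\langle\cdots\rangle$ for the uniform average over $b\in[b_1,b_2]$. Four functions of $b$ will appear:

$$
I=u\!\int\!\frac x\Delta,\qquad J=u\!\int\!\frac{1-x}\Delta,\qquad G=\rho\!\int\! x\,\frac{(1-x)^3u+x^3b}{\Delta^3},
$$

$$
H=\int\Big[\frac{(1-x)^3u+x^3b}{\Delta^3}-\frac{3(1-x)^2}{2\Delta^2}\Big],\qquad
\rho=\frac{4\pi^2v^2m_h^2(1-f_T)}{81f}. \tag{6}
$$

**Higgs exchange.** The on-shell self-energy is

$$
\delta m=\frac K2\sum_i\int(xM+S_im_t)\ln\Delta_i , \tag{7}
$$

up to a divergence independent of $v$. It agrees with Eq. (2) of Ref. [6]. Its contribution to $\Sigma$ is $\Sigma_h=v\,\partial_v\delta m$.

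**Gluon operator.** In the Fock–Schwinger gauge [9], the color-traced terms of order $G^2\equiv G^a_{\mu\nu}G^{a\mu\nu}$ in the top and stop propagators are

$$
\frac{ig_s^2G^2}4\,\frac{m_t(k^2+m_t\,k\!\cdot\!\gamma)}{(k^2-u)^4},\qquad \frac{ig_s^2G^2}4\,\frac b{(k^2-b)^4}.
$$

The stop propagator has no term linear in the field strength. We generate the higher powers of the denominators by differentiating the loop integral with respect to $u$ and $b$. The resulting mass shift is

$$
\frac{Kg_s^2G^2}{72}\sum_i\Big[\frac{M\,G(b_i)}\rho+S_im_tH(b_i)\Big].
$$

With $\langle N|\frac{\alpha_s}\pi G^2|N\rangle=-\frac89m_N(1-f_T)$, this gives

$$
\Sigma_g=K\sum_i\big[M\,G(b_i)+\rho\,S_im_tH(b_i)\big],\qquad \Sigma_{\tilde t}=\Sigma_h+\Sigma_g. \tag{8}
$$

In the notation of Ref. [9], $G/\rho=-3(f_+^s+f_+^l)$ and $H=-3(f_-^s+f_-^l)$.

**$Z$ exchange.** Take a constant $\mathcal Z$ orthogonal to the neutralino momentum. The vector charge of the top can be removed by a common shift of the top and stop momenta. This leaves the coupling $\frac14\mathcal Z_\mu\bar t\gamma^\mu\gamma_5t$ and charges $\pm\frac14$ for $\tilde t_{L,R}$. Insertions on the top and stop lines give

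$$
D_{\rm top}=-\frac K4\sum_i\int(1-x)\Big[\ln\Delta_i+1+\frac{x^2M^2+u+2S_im_txM}{\Delta_i}\Big],
$$

$$
D_{\rm stop}=-\frac K4\int x\,\big[(1-S^2)\ln(\Delta_1\Delta_2)+2S^2\langle\ln\Delta\rangle\big].
$$

The self-energy also shifts the on-shell $\tilde H_u\tilde H_u$ mass entry by $2\delta m$. This mixes the two Higgsino states, whose eigenvalues differ by $2M$, and adds $D_{\rm leg}=\delta m/M$. The divergences cancel in the sum of the three terms.

Use $x^2M^2=u-\Delta+x\,\partial_x\Delta$ and integrate by parts. The first term becomes

$$
D_{\rm top}=-\frac K4\sum_i\int\Big[x\ln\Delta_i+\frac{2(1-x)(u+S_im_txM)}{\Delta_i}\Big].
$$

Adding the three terms and multiplying by $-2M$, we obtain

$$
\begin{aligned}
\mathcal A_{\tilde t}={}&KM\,[J(b_1)+J(b_2)]+KMS^2\!\int\! x\Big[\langle\ln\Delta\rangle-\tfrac12\ln(\Delta_1\Delta_2)\Big]\\
&+KSm_t\!\int\Big[\ln\frac{\Delta_2}{\Delta_1}+x(1-x)M^2\Big(\frac1{\Delta_1}-\frac1{\Delta_2}\Big)\Big].
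\end{aligned}\tag{9}
$$

As a check, set $S=0$ and move the whole residual charge onto the top chirality that is absent from the Yukawa vertex. One finite diagram with two mass insertions remains. It gives $D=-KJ/2$ for each stop, in agreement with Eq. (9).

**The threshold.** Set $Q=b+u-M^2$, $\lambda=Q^2-4ub$ and $\cos\varphi=Q/(2\sqrt{ub})$. Then

$$
N\equiv\int\frac1\Delta=\frac{\varphi}{\sqrt{ub}\,\sin\varphi},\qquad
I=\frac u{2M^2}\Big[\ln\frac bu-(Q-2u)N\Big],\qquad J=uN-I,
$$

$$
G=\frac\rho{2\lambda^2}\Big[\lambda+12ub+\frac{(\lambda-6ub)Q}b-6ub\,(Q-2u)N\Big]. \tag{10}
$$

The threshold singularity lies at $\varphi=\pi$, that is, at $M=m_{\tilde t}+m_t$. A stable neutralino requires $b\ge M^2$. Then $\cos\varphi>0$, and

$$
p+q\le\Delta\le p+xb,\qquad p\equiv(1-x)u,\quad q\equiv x^2b. \tag{11}
$$

The threshold is thus at least $m_t$ away. The loops grow as the stop mass falls to $M$, but they stay finite.

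*Bounds on the loop amplitudes.*—We now assume

$$
X_t\le0,\qquad b_1\ge b_0\equiv\max(M^2,36u),\qquad \rho\le\tfrac52u^2. \tag{12}
$$

The first condition is the sign scanned in Ref. [12], and it implies $S\ge0$. The second requires the stops to be heavier than $\chi$ and than about 0.95 TeV. The third holds for $m_t\ge154$ GeV. Define

$$
\bar\Sigma(b)=KM\,[I(b)+G(b)].
$$

We prove the chain

$$
\boxed{\ \Sigma_{\tilde t}\ \le\ \bar\Sigma(b_1)+\bar\Sigma(b_2)\ <\ \tfrac34KM\,[J(b_1)+J(b_2)]\ \le\ \tfrac34\,\mathcal A_{\tilde t}\ } \tag{13}
$$

without expanding in the stop masses or in their mixing.

**First inequality.** Let $P(t)=(\Delta_1+t)(\Delta_2+t)$. This is the determinant of the positive matrix $x\mathcal M^2+(1-x)u-x(1-x)M^2+t$. Equation (7) can be written as

$$
\delta m=\frac{KM}2\int x\ln P(0)+Km_tw\int x\int_0^\infty\frac{dt}{P(t)} .
$$

Under $v\partial_v$, the diagonal entries of the matrix change by $2u+2xD_{L,R}\le2u$. The squared off-diagonal entry changes by $2x^2w^2\ge0$. Hence $v\partial_vP\le2u\,P'(t)$. We also have

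$$
v\partial_v(m_tw)=2m_tw,\qquad \int_0^\infty\!\frac{dt}P=\Big\langle\frac1\Delta\Big\rangle,\qquad
\int_0^\infty\!\frac{P'\,dt}{P^2}=\Big\langle\frac1{\Delta^2}\Big\rangle .
$$

For $w\le0$ it follows that

$$
\Sigma_h\le KM\,[I(b_1)+I(b_2)]+2Km_tw\,\Big\langle\int\frac{x(\Delta-u)}{\Delta^2}\Big\rangle .
$$

The mixing term in Eq. (8) equals $2Km_tw\,\rho\,\langle\partial_bH\rangle$. It therefore suffices to show that

$$
T(b)\equiv\int\frac{x(\Delta-u)}{\Delta^2}+\rho\,\partial_bH>0\qquad\text{for }b\ge b_0 .
$$

Differentiation gives

$$
\partial_bH=\int\Big[\frac{x^3}{\Delta^3}+\frac{3x\,[(1-x)^2(\Delta-p)-x^3b]}{\Delta^4}\Big].
$$

Since $\Delta-p\ge x^2b$, we have $T\ge\int\tau$ with

$$
\tau=\frac{x(\Delta-u)}{\Delta^2}+\frac{3\rho\,x^3b\,[(1-x)^2-x]}{\Delta^4}.
$$

The second term is nonnegative for $x\le\frac13$. Equation (11) also gives $\Delta-u\ge x(xb-u)$. There are three ranges of $x$.

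- For $x\le u/b$, we have $\tau\ge-x^2u/p^2\ge-2x^2/u$. This range contributes at least $-2u^2/3b^3>-10^{-3}/b$.
- For $u/b\le x\le\frac13$, we have $\tau\ge0$.
- For $x\ge\frac13$, we have $\Delta\ge x^2b\ge4u$. Hence $\tau\ge\frac x\Delta\big[\frac34-\frac{3\rho}{x^3b^2}\big]\ge\frac x{2b}$. This range contributes at least $2/(9b)$.

Thus $T>0$.

**Second inequality.** We show that $I<J/2$ and $G<J/4$.

Let $\ell=u(1+kx)$ be the linear function that agrees with $\Delta$ at $x=0$ and $x=\frac13$. Then

$$
\Delta-\ell=M^2x\,(x-\tfrac13),\qquad k=\frac{b-\frac23M^2}{u}-1\ge11 .
$$

The product $(1-3x)(1/\Delta-1/\ell)$ is nonnegative, so

$$
J-2I=u\int\frac{1-3x}\Delta\ \ge\ \int\frac{1-3x}{1+kx}=\frac{k+3}{k^2}\Big[\ln(1+k)-\frac{3k}{k+3}\Big].
$$

The bracket is positive at $k=11$. Its derivative, $k(k-3)/[(1+k)(k+3)^2]$, is positive beyond that point. Hence $I<J/2$.

For $G$, Eq. (11) gives

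$$
\frac{x(1-x)^2u}{\Delta^2}\le\frac1{\sqrt{ub}}\,\frac{p^{3/2}q^{1/2}}{(p+q)^2}\le\frac{3\sqrt3}{16\sqrt{ub}},\qquad
\frac{x^4b}{\Delta^2}\le\frac1b .
$$

Therefore

$$
G\le\frac\rho{u^2}\Big[\frac{3\sqrt3}{16}\sqrt{\frac ub}\,J+\frac ub\,(I+J)\Big]
\le\frac52\Big[\frac{\sqrt3}{32}+\frac1{24}\Big]J<\frac J4 .
$$

**Third inequality.** The $S^2$ term of Eq. (9) is nonnegative because the logarithm is concave. The term linear in $S$ is nonnegative because $S\ge0$ and $\Delta_2\ge\Delta_1$. This completes the proof of Eq. (13).

**Monotonicity.** The functions $I$, $J$ and $G$ are positive and vanish as $b\to\infty$. The first two decrease strictly with $b$, since $\partial_b\Delta=x$. For $G$, the upper bound in Eq. (11) gives

$$
\partial_b\frac{(1-x)^3u+x^3b}{\Delta^3}\le\frac{x(1-x)u\,[x^2-3(1-x)^2]-2x^4b}{\Delta^4}.
$$

For $0<x\le\frac12$ both terms in the numerator are negative. For $x\ge\frac12$ the first is at most $x^4u<2x^4b$. So $G$ also decreases strictly.

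*Blind spots and the residual rate.*—A blind spot is a zero of $\Sigma$. Three results follow.

**(I) Ceiling.** *Under conditions (12), every blind spot satisfies*

$$
\epsilon_S-\Sigma_{\rm EW}\ \le\ \bar\Sigma(b_1)+\bar\Sigma(b_2)\ \le\ 2\,\bar\Sigma(b_0). \tag{14}
$$

This follows from Eqs. (4) and (13) and monotonicity. The first inequality in Eq. (13) becomes an equality for unmixed stops when the small $D$ terms are dropped, so the ceiling is sharp up to those terms.

Next consider the limit of one light stop. Send the larger soft mass $m_H$ to infinity at fixed $X_t/m_H$, with either sign of $X_t$. Then $S\ln b_2\to0$, and the light eigenvalue $b$ obeys $v\partial_vb=2\kappa u$. Here $\kappa=1+D_{L,R}/u-X_t^2/m_H^2$, with the $D$ term of the light state. Equations (7)–(9) reduce to

$$
\Sigma_{\tilde t}=\Sigma_\kappa(b)\equiv KM\Big[u\!\int\!\frac{x\,(1-x+\kappa x)}\Delta+G\Big],\qquad \mathcal A_{\tilde t}=KMJ. \tag{15}
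$$

For $\kappa\ge0$, the function $\Sigma_\kappa$ is continuous and decreases strictly to zero. This proves the second result.

**(II) Criterion.** *In this limit, with $\kappa\ge0$, a blind spot with $b\ge b_0$ exists if and only if*

$$
0<\epsilon_S-\Sigma_{\rm EW}\le\Sigma_\kappa(b_0). \tag{16}
$$

*Its stop mass is the unique solution of $\Sigma_\kappa(b)=\epsilon_S-\Sigma_{\rm EW}$.*

No threshold is needed. As $\epsilon_S-\Sigma_{\rm EW}\to0^+$, the blind spot moves to arbitrarily heavy stops. If collider limits or a light sbottom require a larger minimum stop mass, that value replaces $b_0$.

**(III) Floor.** *Under conditions (12), whether or not $\Sigma$ vanishes,*

$$
\mathcal A>\epsilon_A+KMJ(b_1)>0,\qquad
\mathcal A-\tfrac43\Sigma>B\equiv\epsilon_A+\tfrac43(\epsilon_S-\Sigma_{\rm EW}). \tag{17}
$$

*In particular, the SI and SD amplitudes never vanish together. If $B\ge0$, then*

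$$
\sigma_{\rm Xe}>\frac{\sigma_0\,\omega B^2}{1+\frac{16}9\omega}, \tag{18}
$$

*uniformly in the stop masses and mixing.*

Equation (17) follows from Eqs. (4) and (13) together with $\mathcal A_{\rm box}>0$. Equation (18) then follows from the Cauchy–Schwarz inequality

$$
\Big(\mathcal A-\frac43\Sigma\Big)^2\le\big(\Sigma^2+\omega\mathcal A^2\big)\Big(\frac1\omega+\frac{16}9\Big).
$$

For $\Sigma_{\rm EW}\le0$ these bounds take a simple form. If $\mu>0$, then $\epsilon_S\ge\epsilon_A$, so $\sigma^n_{\rm SD}$ at a blind spot exceeds its LO value by more than $49/9$. If $\tan\beta\ge5$, then $\epsilon_A\ge\frac23\epsilon_S$ for either sign of $\mu$. At $M=1.1$ TeV, the xenon rate then stays above 2% of its LO value.

The actual residual rates are larger. Table I evaluates the closed forms for the running mass $m_t=157$ GeV, $M=7m_t\simeq1.1$ TeV, $m_h=125.1$ GeV and $\tan\beta=10$. These inputs give $K=0.0156$ and $\rho=2.28\,u^2$.

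| $m_{\tilde t}/m_t$ | $\bar\Sigma$ [GeV] | $\Sigma_\kappa$ [GeV] | $KMJ$ [GeV] | $\sigma_{\rm SI}^{\rm LO}$ [cm²] | $\sigma_{\rm SD}^n$ [cm²] | $\sigma_{\rm Xe}/\sigma_{\rm Xe}^{\rm LO}$ |
|---|---|---|---|---|---|---|
| 7 | 0.95 | 0.86 | 2.96 | $7.1\times10^{-48}$ | $8.6\times10^{-44}$ | 0.10 |
| 8 | 0.47 | 0.41 | 1.72 | $1.6\times10^{-48}$ | $2.7\times10^{-44}$ | 0.14 |
| 10 | 0.23 | 0.20 | 0.93 | $3.7\times10^{-49}$ | $7.7\times10^{-45}$ | 0.18 |
| 14 | 0.10 | 0.085 | 0.46 | $6.9\times10^{-50}$ | $1.8\times10^{-45}$ | 0.22 |

**Table I.** Loop functions and blind spots for one light $\tilde t_R$, with $\kappa=0.7$ ($|X_t|=m_H/2$), $\mu>0$ and $\Sigma_{\rm EW}=0$. The fifth column is the LO cross section that is cancelled. The last two columns omit $\mathcal A_{\rm box}$ and are therefore lower bounds.

The neutralino remains the lightest state at these points. The stop loop lowers the chargino–neutralino splitting by $\frac12KM\int x\ln[\Delta/(\Delta-p)]$, which is at most 0.29 GeV. Gauge loops raise it by 0.34 GeV [15], and the tree-level splitting is positive.

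If the second stop lies above 8 TeV, as in Ref. [12], it adds less than 0.01 GeV to the ceiling. With $|\Sigma_{\rm EW}|\lesssim0.3$ GeV, Eq. (14) then requires $\epsilon_S\lesssim1.26$ GeV at the thermal mass. Equivalently,

$$
\sigma_{\rm SI}^{\rm LO}\lesssim1.5\times10^{-47}\ {\rm cm}^2. \tag{19}
$$

For equal gaugino masses this means $M_{1,2}\gtrsim[1.1+6.6\,(1+{\rm sgn}\mu\,\sin2\beta)]$ TeV. In addition, Eq. (17) gives $\sigma^n_{\rm SD}>1.3\times10^{-45}\,{\rm cm}^2$ whenever the lighter stop is below 2.2 TeV, however heavy the gauginos are.

The scope of these statements is limited in four ways.

1. The numbers carry an uncertainty of tens of percent from QCD corrections and the choice of scale in $m_t$. Nuclear form factors and two-body currents change $\omega$, but Eq. (18) holds for any $\omega>0$.
2. At finite $m_H$, the chirality-flipping term in Eq. (7) corrects Eq. (15). It shifts $\Sigma_{\tilde t}$ by about $-0.2$ GeV for $m_H=8$ TeV and $X_t=-4$ TeV. Results (I) and (III) include it exactly.
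3. For $X_t>0$ at finite $m_H$, that term opposes the gaugino contribution in both channels, and (I) and (III) are not claimed. A nearly degenerate sbottom with a sizable Yukawa coupling is also outside our assumptions.
4. We have not repeated the scan of Ref. [12], whose loops use tree-level masses. If a stop mass in those loops lies below $M$, the point should be re-evaluated with physical masses, because the threshold is fixed by the physical spectrum.

*Conclusions.*—We have replaced the numerical search for stop-induced Higgsino blind spots by an analytic solution. With one light stop, a blind spot exists precisely in the window (16), and its stop mass is unique. Stability of the neutralino excludes the threshold singularity, which limits the amplitude that the loops can cancel. For negative $X_t$, the same loops add more to the neutron spin amplitude, in the normalization of Eq. (2), than they remove from the scalar amplitude. The SI cross section can therefore vanish, but Higgsino–xenon scattering cannot. At the thermal benchmarks of Table I, the total rate falls by at most about a factor of ten, and the remaining signal comes from the odd isotopes.
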